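\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Solving the index formulae for Stark units by genus theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K/k$ be an abelian extension of a totally real field in which exactly one infinite place splits totally. Roblot proved index formulae for the Stark unit of $K/k$. He also showed unconditionally that they have solutions when $K/k$ is cyclic of degree $2$, $4$ or, under extra hypotheses, $6$, and deduced the Stark conjecture ``up to absolute values'' in these cases. We give short proofs of the global and relative index formulae and of the three existence theorems. In degree $6$ none of the extra hypotheses is needed for existence.
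\end{abstract}

\maketitle

\section{Introduction}

Let $K/k$ be a finite abelian extension of number fields with group $G$, and let $v$ be a real place of $k$ that splits totally in $K$. We view $K$ as a subfield of $\R$ through a fixed place $w$ above $v$. Let $S$ be a finite set of at least three places of $k$ containing the infinite places and the ramified ones, and write $L_S(s,\chi)$ for the $L$-function of a character $\chi$ of $G$ without its Euler factors in $S$. For $x\in K^\times$, put
\[
\ell_\chi(x):=\frac12\sum_{g\in G}\chi(g)\log|x^g|.
\]
With the sign convention of \cite{roblot}, the conjecture of Stark \cite{stark4} reads as follows.

\begin{conjecture*}[\sc Abelian rank one Stark conjecture]
There is a unit $\varepsilon$ of $K$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $L_S'(0,\chi)=\ell_\chi(\varepsilon)$ for every character $\chi$ of $G$,
\item $K(\sqrt\varepsilon)$ is abelian over $k$.
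\end{enumerate}
\end{conjecture*}

Part (1) determines $\varepsilon$ up to sign, and we call the positive choice the Stark unit. The standard reference is \cite[Chap.~IV]{tate}. For recent progress over real quadratic fields, which we do not use, see \cite{rw} and the introduction of \cite{zhang}.

Extending work of Stark \cite{stark3} and Arakawa \cite{arakawa}, Roblot \cite[Th.~2.2 and 2.3]{roblot} computed the index of the module generated by the Stark unit.\footnote{Statements of \cite{roblot} are numbered as in the first arXiv version.} He then proved, without assuming the conjecture, that units with the predicted indices exist in cyclic extensions of degree $2$, $4$ and $6$ \cite[Th.~5.5, 6.1 and 7.1]{roblot}. The sextic case is by far the longest. It assumes that $S$ is minimal, that $3$ does not divide the class number of $K$, and that no prime above $3$ is wildly ramified.

We reprove these five theorems. We keep two ideas of \cite{roblot}: a solution is a multiple of a basic unit by an element that measures the class group, and in degree $6$ the quadratic subfield takes care of one character. The simplification has two sources. First, we realize the whole predicted index, including its power of $2$, as the order of one finite Galois module $C_K$. A solution can then be read off from the composition factors of $C_K$. Second, every ramified place is fixed by complex conjugation, so ramification disappears from the minus $3$-parts of two classical exact sequences, those of genus theory \cite{furuta}, \cite[\S IV.4]{gras} and of capitulation \cite{iwasawa}. As a result we need no Fitting ideals, no Herbrand quotients, no auxiliary split primes and no computation of local norms. The three extra hypotheses in degree $6$ also go away, except that the one on the class number, weakened to the minus part, is exactly the condition for uniqueness.

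Section~2 proves an unconditional identity (Theorem~\ref{th:index}) that contains both index formulae. Section~3 states the problem to be solved. Section~4 collects the tools and settles the quadratic case. Sections~5 and~6 treat quartic extensions (Theorem~\ref{th:quartic}) and sextic extensions (Theorem~\ref{th:sextic}), and recover the criteria for the Stark unit to be a square. We do not revisit \cite[\S3]{roblot}, which derives local index formulae from the work of Rubin \cite{rubin}. No result of \cite{roblot} is used: we rely only on the class number formula and the main theorems of class field theory.

\section{The index formulae}

Throughout, $k$ has degree $d\geq2$, the finite set $S$ contains the infinite and the ramified places, and the hypotheses of \cite{roblot} are in force.
\begin{enumerate}[label=(A\arabic*)]
\item The field $k$ is totally real, $v$ splits totally in $K$, and every other infinite place becomes complex in $K$.
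\item The field $K$ is quadratic over its maximal totally real subfield $K^+$.
\item No finite prime of $K^+$ above $S$ splits in $K$.
\end{enumerate}
Let $\tau$ generate $\Gal(K/K^+)$, let $\N$ be the norm of $K/K^+$, and put $m:=[K^+:k]$. A character $\chi$ is even or odd according as $\chi(\tau)=1$ or $-1$. Every complex conjugation in $G$ fixes $K^+$ and so equals $\tau$. Together with (A3), this gives
\begin{equation}\label{eq:fix}
\tau\text{ fixes every place of $K$ above }S\smallsetminus\{v\}.
\end{equation}

The condition $|S|\geq3$ is automatic. Otherwise $d=2$ and no finite prime ramifies, so the norm residue symbols of $-1$ have product $\tau$, against the reciprocity law. The order of $L_S(s,\chi)$ at $0$ is $|S|-1$ if $\chi=1$, and otherwise it is the number of places in $S$ whose decomposition group is killed by $\chi$ \cite[Prop.~I.3.4]{tate}. Hence $L_S(s,\chi)$ has a simple zero at $0$ for odd $\chi$, and $L_S'(0,\chi)=0$ for even $\chi$.

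For a subfield $E$ of $K$, we write $U_E$, $\Cl_E$, $h_E$, $R_E$ for its unit group, class group, class number and regulator. The group $\bar U_E:=U_E/\{\pm1\}$ is written additively, and $x$ denotes the positive representative of $\bar x$. Put
\[
U_K^-:=\Ker(\N:\bar U_K\to\bar U_{K^+}),\qquad \Cl_K^-:=\Ker(\N:\Cl_K\to\Cl_{K^+}).
\]
By Dirichlet's theorem, $U_K^-$ is free abelian of rank $m$. Some real place of $K^+$ becomes complex in $K$. Hence $-1$ is not a norm, so $x^\tau=x^{-1}$ for $\bar x\in U_K^-$. For the same reason $\N$ is onto $\Cl_{K^+}$, so $|\Cl_K^-|=h_K/h_{K^+}$.

Let $T$ be the set of finite primes of $K^+$ above $S$ that are inert in $K$, and let $\F_2[T]$ be the permutation module on $T$. We define
\[
C_K:=\Cl_K^-\ \oplus\ \bar U_{K^+}/\N\bar U_K\ \oplus\ \F_2[T].
\]
The last two summands are killed by $2$ and fixed by $\tau$. So $C_K$, like $U_K^-$, is a module over $\Lambda:=\Z[G]/(1+\tau)$. With $2^e:=(\bar U_{K^+}:\N\bar U_K)$ and $t_S:=|T|$, we have
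\[
|C_K|=2^{e+t_S}|\Cl_K^-|.
\]

\begin{theorem}\label{th:index}
For every $\bar x\in U_K^-$,
\[
(U_K^-:\Z[G]\cdot\bar x)=|C_K|\prod_{\chi\ \mathrm{odd}}\left|\frac{\ell_\chi(x)}{L_S'(0,\chi)}\right|,
\]
where an infinite index is counted as $0$.
\end{theorem}

\begin{proof}
We have
\[
\prod_{\chi\ \mathrm{odd}}L_S(s,\chi)=\frac{\zeta_K(s)}{\zeta_{K^+}(s)}\prod_{\mathfrak p\in T}(1+N\mathfrak p^{-s}).
\]
For a real field $E$, the leading coefficient of $\zeta_E$ at $0$ is $-h_ER_E/2$. Thus
\begin{equation}\label{eq:cnf}
\prod_{\chi\ \mathrm{odd}}L_S'(0,\chi)=2^{t_S}|\Cl_K^-|\,R_K/R_{K^+}.
\end{equation}

Let $X_E$ be the group of degree zero divisors on the infinite places of $E$. The logarithmic map embeds $\bar U_E$ in $X_E\otimes\R$ as a lattice of covolume $R_E$ relative to $X_E$. Restriction of places gives an exact sequence
\[
0\to\Lambda\cdot(w-\tau w)\to X_K\to X_{K^+}\to0,
\]
whose first term is free of rank one over $\Lambda$. On units, restriction induces $\N$, whose image has covolume $2^eR_{K^+}$. The kernel $U_K^-$ is embedded by $\bar x\mapsto\ell(x)(w-\tau w)$, where
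\[
\ell(x):=\frac12\sum_{g\in G}\log|x^g|\,g^{-1}\in\Lambda\otimes\R.
\]
Covolumes multiply in exact sequences, so $R_K=2^eR_{K^+}R^-$, where $R^-$ is the covolume of $\ell(U_K^-)$ relative to $\Lambda$.\footnote{This is the relative regulator identity of Costa and Friedman \cite{cf}.} The right side of \eqref{eq:cnf} is therefore $|C_K|R^-$.

Finally, $\ell$ maps $\Z[G]\cdot\bar x$ onto $\Lambda\ell(x)$. The eigenvalues of multiplication by $\ell(x)$ on $\Lambda\otimes\R$ are the $\ell_\chi(x)$ with $\chi$ odd. Hence $(U_K^-:\Z[G]\cdot\bar x)\,R^-=\prod_{\chi\ \mathrm{odd}}|\ell_\chi(x)|$.
\end{proof}

\begin{corollary}[\sc Roblot]\label{cor:index}
Suppose that the Stark unit $\varepsilon$ exists, and let $U_{\rm Stark}$ be the group generated by $U_{K^+}$ and the conjugates of $\varepsilon$. Then $\bar\varepsilon\in U_K^-$ and
\[
(U_K^-:\Z[G]\cdot\bar\varepsilon)=2^{e+t_S}|\Cl_K^-|,\qquad (U_K:U_{\rm Stark})=2^{t_S+dm-1}\frac{h_K}{h_{K^+}}.
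\]
\end{corollary}

\begin{proof}
For every $\chi$ we have $\ell_\chi(\varepsilon^{1+\tau})=(1+\chi(\tau))L_S'(0,\chi)=0$. So the real number $\varepsilon^{1+\tau}$ is $\pm1$, and the theorem gives the first formula. On $U_{\rm Stark}/\{\pm1\}$, the map $\N$ has kernel $\Z[G]\cdot\bar\varepsilon$ and image $2\bar U_{K^+}$. The second index is thus the first multiplied by $(\N\bar U_K:2\bar U_{K^+})=2^{dm-1-e}$.
\end{proof}

\section{The index property}

For a prime $p\nmid|G|$, an irreducible $\Z_p$-character $\psi$ of $G$ and a $G$-module $X$, let $X^\psi:=X\otimes_{\Z[G]}\Z_p[\psi]$. Following \cite[\S4]{roblot}, we look for $\bar\eta\in U_K^-$ such that
\begin{enumerate}[label=(P\arabic*)]
\item $(U_K^-:\Z[G]\cdot\bar\eta)=|C_K|$,
\item $|(U_K^-/\Z[G]\cdot\bar\eta)^\psi|=|(\Cl_K^-)^\psi|$ for all such $p$ and $\psi$.
\end{enumerate}
Since $p$ is odd, we may replace $\Cl_K^-$ by $C_K$ in (P2), and both sides are $1$ when $\psi$ is even. The conjecture up to absolute values asks for
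\begin{equation}\label{eq:weak}
|L_S'(0,\chi)|=|\ell_\chi(\eta)|\quad\text{for every character $\chi$ of $G$}.
\end{equation}
For even $\chi$ both sides vanish. By Theorem~\ref{th:index}, (P1) gives the product of these equalities over the odd $\chi$. Neither side of \eqref{eq:weak} changes when $\chi$ is replaced by $\bar\chi$. This proves the following.

\begin{lemma}\label{lem:weak}
Suppose that $\bar\eta$ satisfies \textup{(P1)}, and that the equality in \eqref{eq:weak} holds for all odd characters outside one set $\{\chi,\bar\chi\}$. Then \eqref{eq:weak} holds. \qed
\end{lemma}

\section{Algebraic tools}

Let $\omega$ be a primitive cube root of unity, and let $R$ be $\Z[i]$ or $\Z[\omega]$. If a finite $R$-module $X$ has composition factors $R/\pi_1,\dots,R/\pi_n$, we put $o(X):=\pi_1\cdots\pi_n$, which is defined up to a unit. Then $|o(X)|^2=|X|$. For a prime $\pi$, the $\pi$-primary parts of $R/b$ and $X$ have the same order exactly when $b$ and $o(X)$ have the same valuation at $\pi$.

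The main tool is the exact sequence of genus theory, with its $G$-action. Let $L$ be a field between $k$ and $K$ such that $\Gal(K/L)=\langle\delta\rangle$ is cyclic, and let $N$ be the norm of $K/L$. Let $V_L$ be the direct sum, over all places of $L$, of their inertia groups in $K/L$. At an infinite place this means the decomposition group. The group $G$ acts on $V_L$ by permuting the places, and trivially on $\Gal(K/L)$.

\begin{lemma}\label{lem:genus}
There are a $G$-homomorphism $\rho:U_L/NU_K\to V_L$ and an exact sequence of $G$-modules
\[
0\to\frac{\Ker(N:\Cl_K\to\Cl_L)}{(\delta-1)\Cl_K}\to\Coker\,\rho\to\Gal(K/L)\to\frac{\Cl_L}{N\Cl_K}\to0.
\]
\end{lemma}

\begin{proof}
Let $J_E$ be the id\`ele class group of $E$, and let $W_E$ be the group of id\`eles that are units at all finite places. By class field theory \cite[Chap.~V and VI]{neukirch}, the reciprocity maps give isomorphisms $W_L/NW_K\simeq V_L$ and $J_L/NJ_K\simeq\Gal(K/L)$, and the kernel of $N$ on $J_K$ is $(\delta-1)J_K$. The isomorphisms commute with $G$ because $G$ is abelian. Let $\rho$ be induced by $U_L\subset W_L$, and apply the snake lemma to the norm map between the sequences
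\[
1\to W_E/U_E\to J_E\to\Cl_E\to1\qquad(E=K,\,L).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
Let $\Omega$ be the set of places of $K^+$ above $S\smallsetminus\{v\}$. Counted with multiplicity, the composition factors of the $G$-module $\F_2[\Omega]$ all occur in $C_K$, except for at most two copies of $\F_2$. In particular, $2^{|\Omega|-2}$ divides $|C_K|$.
\end{lemma}

\begin{proof}
Take $L=K^+$ in Lemma~\ref{lem:genus}. By \eqref{eq:fix}, $\F_2[\Omega]=V_L\oplus\F_2[T]$. The image of $\rho$ is a quotient of $U_{K^+}/\N U_K$, whose factors are those of $\bar U_{K^+}/\N\bar U_K$ and one $\F_2$. The factors of $\Coker\,\rho$ are among those of $\Cl_K^-$ and of $\Gal(K/K^+)\simeq\F_2$.
\end{proof}

\begin{lemma}\label{lem:ab}
Let $\bar x\in U_K^-$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G=\langle\gamma\rangle$ and $x^{\gamma-1}$ is a square in $K$, then $K(\sqrt x)/k$ is abelian.
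\item The unit $x$ is a $2^r$-th power in $K$ if and only if $\bar x\in2^rU_K^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the extension is Galois, and its group has a central subgroup of order at most $2$ with cyclic quotient. Part (b) holds because $x>0$ and $\bar U_K/U_K^-$ is torsion-free.
\end{proof}

We can now settle the quadratic case, which goes back to \cite[Th.~IV.5.4]{tate}.

\begin{theorem}\label{th:quadratic}
If $[K:k]=2$, the conjecture holds, and the solutions of \textup{(P1)} and \textup{(P2)} are $\pm\bar\varepsilon$. The Stark unit $\varepsilon$ is a $2^r$-th power in $K$ if and only if $2^r$ divides $|C_K|$. In particular, it is a $2^{|S|-3}$-th power.
\end{theorem}

\begin{proof}
Here $U_K^-=\Z\cdot\bar\theta$ for some $\bar\theta$. The solutions of (P1) are $\pm|C_K|\cdot\bar\theta$, and they satisfy (P2). By Lemma~\ref{lem:weak} they satisfy \eqref{eq:weak}. The only odd character is real, so one of the two, say $\bar\varepsilon$, satisfies part (1) of the conjecture. Since $\varepsilon^{\tau-1}=\varepsilon^{-2}$, Lemma~\ref{lem:ab}(a) gives part (2). The rest follows from Lemmas~\ref{lem:ab}(b) and \ref{lem:two}, as $|\Omega|=|S|-1$.
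\end{proof}

Thus $\varepsilon$ is a $2^{d-3}$-th power if $d\geq4$, and a square if $d=3$ and some finite prime ramifies.

\section{Cyclic quartic extensions}

\begin{theorem}\label{th:quartic}
Let $K/k$ be cyclic of degree $4$. Then \textup{(P1)} and \textup{(P2)} have a solution $\bar\eta\in U_K^-$, unique up to the action of $G$. It satisfies \eqref{eq:weak}, and $K(\sqrt\eta)/k$ is abelian.
\end{theorem}

\begin{proof}
Sending a generator $\gamma$ of $G$ to $i$ identifies $\Lambda$ with $\Z[i]$ and $G$ with $\Z[i]^\times$. The module $U_K^-$ is torsion-free of rank $2$ over $\Z$, so $U_K^-=\Z[i]\cdot\bar\theta$ for some $\bar\theta$. For $\bar\eta=b\cdot\bar\theta$, property (P1) says that $|b|=|o(C_K)|$. Property (P2) says that $b$ and $o(C_K)$ have the same valuation at each prime not above $2$. Only one prime lies above $2$, so the solutions are given by the four associates $b$ of $o(C_K)$. They satisfy \eqref{eq:weak} by Lemma~\ref{lem:weak}.

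Each infinite place of $k$ splits in $K^+$ and $|S|\geq3$, so $|\Omega|\geq3$. By Lemma~\ref{lem:two}, $|C_K|$ is even, and therefore $1+i$ divides $b$. So $\eta=\pm x^{1+\gamma}$ with $\bar x\in U_K^-$. Then $\eta^{\gamma-1}=x^{\tau-1}=x^{-2}$, and Lemma~\ref{lem:ab}(a) applies.
\end{proof}

\begin{corollary}
If the Stark unit exists, it is a $2^r$-th power in $K$ exactly when $4^r$ divides $|C_K|$. In particular, it is a $2^{d-2}$-th power.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:index}, $\bar\varepsilon=b\cdot\bar\theta$ with $|b|^2=|C_K|$. Apply Lemmas~\ref{lem:ab}(b) and \ref{lem:two}, noting that $|\Omega|\geq2d-2$.
\end{proof}

\section{Cyclic sextic extensions}

Let $K/k$ be cyclic of degree $6$, let $F/k$ be its quadratic subextension, and write $H:=\Gal(K/F)=\langle\sigma\rangle$. The extension $F/k$ and the set $S$ satisfy (A1)--(A3), with $F^+=k$. So $U_F^-$ and $C_F$ are defined, and Theorem~\ref{th:quadratic} provides a Stark unit $\varepsilon_F$ for $F/k$ and $S$.

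\begin{theorem}\label{th:sextic}
There exists $\bar\eta\in U_K^-$ that satisfies \textup{(P1)} and \textup{(P2)} and has $N_{K/F}(\eta)=\varepsilon_F$. These elements form one $H$-orbit if $3\nmid|\Cl_K^-|$, and two $H$-orbits otherwise. Each of them satisfies \eqref{eq:weak}, and $K(\sqrt\eta)/k$ is abelian.
\end{theorem}

\begin{proof}
We call $(1-\tau)(X\otimes\Z_3)$ the minus $3$-part of a $G$-module $X$. This functor is exact, and it kills every module on which $\tau$ acts trivially. Let $A_K$ and $A_F$ be the minus $3$-parts of $\Cl_K$ and $\Cl_F$. They are also the $3$-primary parts of $C_K$ and $C_F$.

A prime of $K^+$ is inert in $K$ exactly when the prime of $k$ below it is inert in $F$. Hence norm and extension, for $K/F$ on the first summand and for $K^+/k$ on the other two, define maps
\[
n:C_K\to C_F,\quad j:C_F\to C_K,\qquad\text{with}\quad nj=3,\quad jn=1+\sigma+\sigma^2.
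\]
Put $B:=(\sigma-1)C_K$. It is a $\Z[\omega]$-module, with $\sigma$ acting as $\omega$.

\begin{claim}\label{cl:norm}
The map $n$ induces an isomorphism $C_K/B\simeq C_F$.
\end{claim}

Clearly $n$ kills $B$. Away from $3$, the claim follows from the two relations above, since $jn$ acts as $3$ on $C_K/B$. At $3$, take $L=F$ in Lemma~\ref{lem:genus}. By \eqref{eq:fix}, $\tau$ acts trivially on $V_F$, hence on all four terms of the sequence. So the outer terms have trivial minus $3$-parts, which says that $A_K/(\sigma-1)A_K\simeq A_F$.

\begin{claim}\label{cl:cap}
We have $H^1(H,U_K^-)\simeq\Ker(j:A_F\to A_K)$.
\end{claim}

Write $I_E$ and $P_E$ for the groups of ideals and of principal ideals of $E$. Hilbert's Theorem~90, applied to $1\to U_K\to K^\times\to P_K\to1$, gives $H^1(H,U_K)\simeq P_K^H/P_F$. Hence there is an exact sequence of $G$-modules
\[
0\to\Ker(\Cl_F\to\Cl_K)\to H^1(H,U_K)\to I_K^H/I_F.
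\]
The last group is generated by the primes ramified in $K/F$, so $\tau$ acts trivially on it by \eqref{eq:fix}. The minus $3$-part of $U_K$ is $U_K^-\otimes\Z_3$, and the claim follows on taking minus $3$-parts.

\smallskip

Let $\OO:=\Z\times\Z[\omega]$. Sending $\sigma$ to $(1,\omega)$ identifies $\Lambda=\Z[H]$ with the subring of index $3$ formed by the pairs $(a,b)$ with $a\equiv b\pmod{1-\omega}$.

\begin{claim}\label{cl:lattice}
If $j$ is injective on $A_F$, then $U_K^-\simeq\Lambda$. Otherwise $U_K^-\simeq\OO$.\footnote{That these are the only two possibilities is a very special case of the classification in \cite{reiner}, and it also appears in \cite[\S7]{roblot}.}
\end{claim}

As $\sigma$ has odd order, $x^\sigma=\pm x$ forces $x\in F$. So the $H$-invariants of $U_K^-$ form the group $U_F^-$, of rank $1$. Hence $N_{K/F}(U_K^-)\simeq\Z$. The quotient $U_K^-/U_F^-$ is torsion-free of rank $2$ and killed by $1+\sigma+\sigma^2$, so it is isomorphic to $\Z[\omega]$. The two resulting surjections embed $U_K^-$ in $\OO$. Applying $1+\sigma+\sigma^2$ and $\sigma-1$ shows that the image contains $3\Z\times(1-\omega)\Z[\omega]$. It is therefore the preimage of a subspace of $\F_3\times\F_3$ that maps onto both factors. After changing the sign of one coordinate if necessary, it is $\Lambda$ or $\OO$. Now $H^1(H,\Lambda)=0$, whereas $H^1(H,\OO)=\Z[\omega]/(1-\omega)\neq0$, so Claim~\ref{cl:cap} decides between the two.

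\smallskip

We now determine the solutions. Identify $U_K^-$ with $\Lambda$ or $\OO$, and put $\nu:=(U_K^-:\Lambda)\in\{1,3\}$. Then $U_F^-=(3/\nu)\Z\times0$. For $\bar\eta=(a,b)\in U_K^-$ we have
\begin{equation}\label{eq:coord}
N_{K/F}(\bar\eta)=(3a,0),\qquad(U_K^-:\Z[G]\cdot\bar\eta)=\nu\,|a|\,|b|^2.
\end{equation}
By Theorem~\ref{th:quadratic}, $\bar\varepsilon_F=(3a_0,0)$ with $|a_0|=|C_F|/\nu$. So $N_{K/F}(\bar\eta)=\bar\varepsilon_F$ means that $a=a_0$. Assume this, and put $b_0:=o(B)$. By Claim~\ref{cl:norm}, $|C_K|=|C_F|\,|B|$, so (P1) says that $|b|=|b_0|$.

For $p\geq5$, the $p$-part of $U_K^-/\Z[G]\cdot\bar\eta$ is that of $\Z/a_0\times\Z[\omega]/b$, and the $p$-part of $C_K$ is that of $C_F\times B$. So (P2) holds automatically for the odd $\psi$ that is trivial on $H$. For the other odd $\psi$, it says that $b$ and $b_0$ have the same valuation at each prime not dividing $6$. Only one prime of $\Z[\omega]$ lies above each of $2$ and $3$. Hence the solutions with norm $\bar\varepsilon_F$ are those of the six pairs
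\[
(a_0,\pm\omega^sb_0),\qquad s=0,1,2,
\]
that belong to $U_K^-$. These pairs form two $H$-orbits, one for each sign.

Suppose that $3\nmid|\Cl_K^-|$, that is, $A_K=0$. Then $A_F=0$ by Claim~\ref{cl:norm}, and $U_K^-=\Lambda$ by Claim~\ref{cl:lattice}. Both $a_0$ and $b_0$ are prime to $3$, so exactly one sign satisfies $a_0\equiv\pm b_0\pmod{1-\omega}$.

Suppose that $A_K\neq0$, a case excluded in \cite{roblot}. Since $\sigma-1$ is nilpotent on $A_K$, Claim~\ref{cl:norm} gives $A_F\neq0$, so $3$ divides $|C_F|$. If $U_K^-=\OO$, then $a_0$ is an integer and both orbits lie in $U_K^-$. If $U_K^-=\Lambda$, then $3\mid a_0$ and $j$ is injective on $A_F$. As $nj=3$ is not injective on $A_F$, the map $n$ is not injective on $A_K$. So $3$ divides $|B|$ and $1-\omega$ divides $b_0$, and again both orbits lie in $U_K^-$.

\smallskip

Let $\bar\eta=(a_0,b)$ be one of these solutions. The infinite places in $\Omega$ span $d-1$ copies of $\F_2[H]\simeq\F_2\times\Z[\omega]/2$. By Lemma~\ref{lem:two}, the factor $\Z[\omega]/2$ occurs at least $d-1$ times in $C_K$, hence in $B$. Thus
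\begin{equation}\label{eq:even}
2^{d-1}\text{ divides }b_0.
\end{equation}
Choose $\bar x\in U_K^-$ with second coordinate $b/2$. Then $\eta=yx^2$ with $\bar y\in U_F^-$ and $y>0$. It follows that $N_{K/F}(\eta)=y^3N_{K/F}(x)^2$ is positive, so it equals $\varepsilon_F$ and not $-\varepsilon_F$. A generator $\gamma$ of $G$ inverts $y$, so $\eta^{\gamma-1}=(y^{-1}x^{\gamma-1})^2$. By Lemma~\ref{lem:ab}(a), $K(\sqrt\eta)/k$ is abelian.

Finally, the odd characters are $\chi$, $\bar\chi$ and $\chi^3$, where $\chi$ has order $6$. The last one is inflated from $\Gal(F/k)$, so $N_{K/F}(\eta)=\varepsilon_F$ gives $\ell_{\chi^3}(\eta)=L_S'(0,\chi^3)$. Lemma~\ref{lem:weak} now yields \eqref{eq:weak}.
\end{proof}

\begin{corollary}
If the Stark unit $\varepsilon$ of $K/k$ exists, it is a $2^r$-th power in $K$ exactly when $2^r$ divides $|C_F|$ and $4^r$ divides $|C_K|/|C_F|$. In particular, it is a square if and only if $\varepsilon_F$ is a square in $F$. This is the case when $|S|\geq4$, and $\varepsilon$ is a $2^{d-3}$-th power when $d\geq4$.
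\end{corollary}

\begin{proof}
Part (1) of the conjecture for $\chi^3$ shows that $N_{K/F}(\bar\varepsilon)=\bar\varepsilon_F$. By Corollary~\ref{cor:index} and \eqref{eq:coord}, $\bar\varepsilon=(a_0,b)$ with $|b|^2=|B|=|C_K|/|C_F|$. Since $(\OO:U_K^-)$ is odd, $\bar\varepsilon$ lies in $2^rU_K^-$ exactly when $2^r$ divides both $a_0$ and $b$. As $2$ is inert in $\Z[\omega]$, this gives the criterion. The rest follows from \eqref{eq:even} and Theorem~\ref{th:quadratic}.
\end{proof}

\end{document}
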